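# Constructively Spatial Locales

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the locales for which points suffice in constructive mathematics. A locale is spatial in every Grothendieck topos if and only if its points in forcing extensions are approximated from below by its ordinary points. Equivalently, a certain point-open game on it has a well-founded winning strategy. Every other locale fails to be spatial in a localic topos satisfying dependent choice. For regular locales the criterion reduces to being scattered, and for countably presented locales it says that every open has a countable coinitial set of points.

From this we obtain a classification of the geometric theories whose completeness theorem holds in every Grothendieck topos. A countable first-order theory qualifies exactly when it has countably many types. We also determine the Scott domains for which the patch of the Scott locale is constructively the Lawson space of sharp elements.

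## 1 Introduction

A locale is *spatial* if its opens are determined by the points they contain. Classically, all spectral, locally compact and countably presented locales are spatial. These theorems are unavailable constructively. This is a principal reason for doing constructive topology without points, as in Tosun's development of locale theory in univalent foundations [20].

Some locales nevertheless remain spatial, such as the Scott locale of an algebraic domain. Others do not. The spatiality of the Cantor locale amounts to the fan theorem [4], which fails in a sheaf model [5]. Tosun meets this obstacle when comparing the patch and Lawson topologies [20, §7.3.2]. To our knowledge, the boundary between the two cases has so far been studied one family of examples at a time. We locate it for all locales.

**Stable spatiality.** A presentation of a locale $X$ by generators and relations can be read in any Grothendieck topos $\mathcal E$, where it presents a locale $X_{\mathcal E}$. We call $X$ *stably spatial* if $X_{\mathcal E}$ is always spatial. This is the semantic counterpart of having a constructive proof of spatiality.

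**Boolean points.** A *Boolean point* $\xi$ of $X$ is a frame homomorphism $\xi^*:\mathcal O(X)\to B$ into a nontrivial complete Boolean algebra. It is a point of $X$ in a forcing extension. For an ordinary point $x$, put
$$[\![x\le\xi]\!] := \bigwedge_{N\ni x}\xi^*N,$$
where $N$ ranges over the opens containing $x$. This is the truth value of $x$ lying below $\xi$ in the specialization order.

**Theorem 1.1.** *For every locale $X$, the following are equivalent.*

1. *$X$ is spatial in every Grothendieck topos.*
2. *$X$ is spatial in every localic topos satisfying dependent choice.*
3. *For every Boolean point $\xi$ and every open $U$,*
$$\xi^*U=\bigvee_{x\in U}[\![x\le\xi]\!].$$
4. *For every open $U$, the point-open game on $U$ is won (Definition 3.1).*
5. *In every Grothendieck topos $\mathcal E$, the points coming from $X$ already determine the opens of $X_{\mathcal E}$.*

No separation or countability assumption is made. The main implication is (2) ⇒ (3). It requires a topos containing a proper open of $X$ through which *all* points pass, including the points that the topos itself creates.

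### 1.1 Overview and summary of contributions

**Section 2: Foundations.** We fix conventions and recall standard facts.

**Section 3: The point-open game.** We prove (3) ⇒ (4) ⇒ (5).

**Section 4: Toposes without enough points.** We construct the countermodels and complete the proof of Theorem 1.1.

**Section 5: Important classes of locales.** We make the criterion explicit for regular locales, countably presented locales and Zariski spectra.

**Section 6: Constructive completeness.** We extend the classification to geometric theories.

**Section 7: Applications to univalent foundations.** We derive unprovability results and treat the Lawson topology.

## 2 Foundations

Our metatheory is ZFC, and constructive reasoning takes place inside toposes. The results have not been formalized.

We write $0$ and $1$ for the bottom and top of a frame. A *cover* of $X$ is a set of opens with join $1$. By distributivity, a finite intersection of downward-closed covers is a cover. For points we write $x\le y$ when every open containing $x$ contains $y$.

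### 2.1 Locales in a topos

The locale $X_{\mathcal E}$ corresponds to the projection $\mathcal E\times\mathrm{Sh}(X)\to\mathcal E$, so it does not depend on the chosen presentation. It is *spatial* if the following holds internally: for all opens $U$ and $W$, if every point of $U$ lies in $W$, then $U\le W$. Open sublocales of spatial locales are spatial.

We use three standard facts [12, Part C].

- **(E1)** Each open of $X$ gives a *constant* open of $X_{\mathcal E}$. This assignment preserves finite meets and set-indexed joins. Internally, every open is the join of the constant opens below it.
- **(E2)** Each point $x$ of $X$ gives a *constant* point of $X_{\mathcal E}$. It lies in an internal open $W$ if and only if $N\le W$ for some constant open $N$ containing $x$.
- **(E3)** Let $\mathcal E=\mathrm{Sh}(Z)$ for a locale $Z$. The global opens of $X_{\mathcal E}$ are the opens of $Z\times X$. Its points over an open $z$ of $Z$ are the continuous maps $\eta:z\to X$. For $W=\bigvee_i z_i\times V_i$, the truth value of $\eta\in W$ is $\bigvee_i z_i\wedge\eta^*V_i$.

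### 2.2 Constructing Boolean points

A Boolean point $\xi$ can be *restricted* to any nonzero $b\in B$, by taking $V\mapsto b\wedge\xi^*V$ with values in the Boolean algebra ${\downarrow}b$.

Let $\mathbb P$ be a nonempty preorder. We call its elements *conditions*, and say that $q$ *extends* $p$ if $q\le p$. Its *completion* [11, Ch. 14] is a complete Boolean algebra $\mathbb B$ with a monotone map $e:\mathbb P\to\mathbb B\setminus\{0\}$ such that:

- every nonzero element of $\mathbb B$ lies above some $e(p)$;
- $e(p)\wedge e(q)\neq0$ if and only if $p$ and $q$ have a common extension.

In particular, if $e(p)$ meets $\bigvee_{r\in A}e(r)$, then $p$ has a common extension with some $r\in A$.

**Lemma 2.1.** *Assign to each condition $p$ a filter $F_p\subseteq\mathcal O(X)$, with $F_p\subseteq F_q$ whenever $q\le p$. Suppose that whenever $\bigvee_iV_i\in F_p$, there are $q\le p$ and $i$ with $V_i\in F_q$. Then*
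$$\zeta^*V:=\bigvee\{e(p)\mid V\in F_p\}$$
*defines a Boolean point. If $e(p)$ meets $\zeta^*V$, then $V\in F_q$ for some $q\le p$.*

*Proof.* The map is monotone and preserves $1$. If $V\in F_p$ and $V'\in F_{p'}$, then $V\wedge V'\in F_q$ for every common extension $q$. The elements $e(q)$ for these $q$ have join $e(p)\wedge e(p')$. Hence binary meets are preserved.

If $\bigvee_iV_i\in F_p$, then every extension of $p$ has a further extension $q$ with $e(q)\le\bigvee_i\zeta^*V_i$. So $e(p)\le\bigvee_i\zeta^*V_i$, and joins are preserved. The last assertion follows from the remark preceding the lemma. ∎

## 3 The point-open game

Fix an open $U$. A position is a pair of opens $(a,V)$, and the first player aims to reach $a\le V$. She may name a point of $U$, whereupon her opponent adds a neighbourhood of that point to $V$. She may also express $a$ as a join, whereupon her opponent replaces $a$ by one of its terms. Her winning positions are defined inductively.

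**Definition 3.1.** Let $\lhd_U$ be the least relation on $\mathcal O(X)$ closed under the following rules.

- **(G1)** If $a\le V$, then $a\lhd_UV$.
- **(G2)** If $a=\bigvee_ia_i$ and $a_i\lhd_UV$ for all $i$, then $a\lhd_UV$.
- **(G3)** If $x$ is a point of $U$ and $a\lhd_UV\vee N$ for all opens $N\ni x$, then $a\lhd_UV$.

The *point-open game on $U$ is won* if $U\lhd_U0$.

**Lemma 3.2.** *Let $\mathcal E$ be a Grothendieck topos, and suppose $U\lhd_U0$. Then it holds in $\mathcal E$ that every open $W$ containing the constant points of $U$ satisfies $U\le W$.*

*Proof.* We show by induction on $a\lhd_UV$ that the following holds in $\mathcal E$: for every such $W$, if $V\le W$ then $a\le W$.

Rules (G1) and (G2) are immediate from (E1). For (G3), the point $x$ lies in $W$. By (E2), there is a constant open $N\ni x$ with $N\le W$. Then $V\vee N\le W$, and the induction hypothesis for $N$ gives $a\le W$. ∎

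Since the constant opens generate, this proves (4) ⇒ (5).

**Lemma 3.3.** *Condition (3) of Theorem 1.1 implies condition (4).*

*Proof.* Suppose that $U\lhd_U0$ fails. Let $\mathbb P$ consist of the pairs $(a,V)$ with $a\le U$ for which $a\lhd_UV$ fails. Put $(a',V')\le(a,V)$ if $a'\le a$ and $V'\ge V$.

Let $F_{(a,V)}$ be the filter of opens above $a$. If $a\le\bigvee_iV_i$, then some $(a\wedge V_i,V)$ is a condition, by (G2). So Lemma 2.1 gives a Boolean point $\zeta$, and $\zeta^*U=1$.

By (3), there are a point $x\in U$ and a condition $p=(a,V)$ with $e(p)\le[\![x\le\zeta]\!]$. By (G3), the pair $q=(a,V\vee N)$ is a condition for some $N\ni x$. Since $e(q)\le\zeta^*N$, the condition $q$ has an extension $(a',V')$ with $a'\le N$. But $N\le V'$, which contradicts (G1). ∎

## 4 Toposes without enough points

We now construct a topos in which an open $W$ is enumerated generically. As with Kleene's tree [13], we wait for each candidate point to reveal a small neighbourhood, and then put that neighbourhood into $W$. Side conditions reserve enough room to keep $W$ proper. The topos sees the enumeration but does not see the side conditions.

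We give the construction once and apply it twice.

### 4.1 The construction

The input consists of:

- a Boolean point $\xi$ of $X$, with values in $B$;
- for each nonzero $c\in B$, an ideal $\mathcal D_c\subseteq\mathcal O(X)$ such that $c\not\le\xi^*d$ for all $d\in\mathcal D_c$.

A nonzero $c\in B$ *survives* an open $V$ if
$$c\not\le\xi^*(V\vee d)\quad\text{for all }d\in\mathcal D_c.$$
Taking $d=0$ shows that survival implies $c\not\le\xi^*V$. Conversely, every nonzero $c$ disjoint from $\xi^*V$ survives $V$.

For a finite list $s$ of opens, write $V_s$ for its join and $s\cdot a$ for the result of appending $a$. We write $s\sqsubseteq t$ for the prefix order.

**Definition 4.1.** A *condition* is a triple $p=(s_p,b_p,K_p)$, where:

- $s_p$ is a finite list of opens, whose join we denote by $V_p$;
- $K_p$ is a finite set of nonzero elements of $B$, each of which survives $V_p$;
- $b_p\in K_p$.

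We put $q\le p$ if $s_p\sqsubseteq s_q$, $b_q\le b_p$ and $K_p\subseteq K_q$.

The triple consisting of the empty list, $1$ and $\{1\}$ is a condition. Let $\mathbb B$ be the completion of this preorder. For each list $s$, define
$$[s]:=\bigvee\{e(p)\mid s\sqsubseteq s_p\}.$$
The empty list gives $1$. If $s\sqsubseteq t$, then $[t]\le[s]$. If $s$ and $t$ are incomparable, then $[s]\wedge[t]=0$. Hence the joins of elements $[s]$ form a subframe of $\mathbb B$. Let $Z$ be the locale it defines, and put
$$W:=\bigvee_s[s]\times V_s\ \in\ \mathcal O(Z\times X).$$

**Lemma 4.2.** *The topos $\mathrm{Sh}(Z)$ satisfies dependent choice.*

*Proof.* Let $z=\bigvee_iz_i$ in $\mathcal O(Z)$. Among the lists $s$ with $[s]\le z_i$ for some $i$, take those that are minimal in the prefix order. Their opens $[s]$ are pairwise disjoint and have join $z$. Thus every cover of $z$ has a disjoint refinement.

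Consequently, an existential statement valid over $z$ has a witness defined on all of $z$, obtained by gluing local witnesses. Given a total relation on a sheaf and an initial section over $z$, we may therefore choose successive sections over $z$. They form the required internal sequence. ∎

**Lemma 4.3.** *The open $W$ is not the top of $\mathcal O(Z\times X)$.*

*Proof.* Let $F_p:=\{V\mid b_p\le\xi^*V\}$. We check the hypothesis of Lemma 2.1. Suppose $b_p\le\bigvee_i\xi^*V_i$. Since $b_p\not\le\xi^*V_p$, the element
$$b':=b_p\wedge\neg\xi^*V_p\wedge\xi^*V_i$$
is nonzero for some $i$. It survives $V_p$. So $q=(s_p,b',K_p\cup\{b'\})$ extends $p$, and $V_i\in F_q$. We obtain a Boolean point $\zeta$ with values in $\mathbb B$.

We claim that $[s]\wedge\zeta^*V_s=0$ for every $s$. Otherwise there is a condition $q$ with $s\sqsubseteq s_q$ and $b_q\le\xi^*V_s$. This gives $b_q\le\xi^*V_q$, contradicting survival.

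The inclusion $\mathcal O(Z)\to\mathbb B$ and the map $\zeta^*$ together give a frame homomorphism $\mathcal O(Z\times X)\to\mathbb B$. By the claim, it sends $W$ to $0$. ∎

### 4.2 Diagonalization

We isolate the property that forces all points into $W$.

**Definition 4.4.** The construction has the *reservation property* if the following holds. For every condition $p$ and every Boolean point $\eta$ with values in ${\downarrow}e(p)$, there are $p'\le p$ and a set $\mathcal C$ of opens such that:

- **(R1)** $e(p')\le\eta^*(\bigvee\mathcal C)$;
- **(R2)** for all $q\le p'$ and $a\in\mathcal C$, every $c\in K_p$ survives $V_q\vee a$.

**Lemma 4.5.** *If the reservation property holds, then $X$ is not spatial in $\mathrm{Sh}(Z)$.*

*Proof.* By Lemma 4.3 and (E3), it suffices to show that every continuous map $\eta:z\to X$, with $z$ open in $Z$, satisfies $z\le t$, where
$$t:=\bigvee_s[s]\wedge\eta^*V_s.$$
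Suppose not. Choose a condition $p$ with $e(p)\le z\wedge\neg t$ in $\mathbb B$. Apply the reservation property to the Boolean point $V\mapsto e(p)\wedge\eta^*V$, obtaining $p'$ and $\mathcal C$.

By (R1), the element $e(p')$ meets $\eta^*a$ for some $a\in\mathcal C$. Since $\eta^*a$ belongs to $\mathcal O(Z)$, it is a join of elements $[s]$. So there are a list $s$ and a condition $q\le p'$ with
$$[s]\le\eta^*a\quad\text{and}\quad s\sqsubseteq s_q.$$

We now keep the list of $q$, append $a$, and return to the side conditions of $p$:
$$r:=(s_q\cdot a,\ b_p,\ K_p).$$
By (R2), this is a condition, and it extends $p$. Since $s\sqsubseteq s_r$ and $a\le V_r$, we have
$$e(r)\le[s]\le\eta^*a\le\eta^*V_r.$$
Also $e(r)\le[s_r]$, so $e(r)\le t$. This contradicts $0\ne e(r)\le e(p)\le\neg t$. ∎

### 4.3 Boundedness

The first application allows us to replace arbitrary covers by finite ones.

Given a Boolean point $\xi$ with values in $B$, call $c\in B$ *bounded for $\xi$* if every cover of $X$ has a finite subset $\mathcal F$ with $c\le\xi^*(\bigvee\mathcal F)$. Elements below a bounded element are bounded.

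**Proposition 4.6.** *If $X$ satisfies condition (2) of Theorem 1.1, then every Boolean point of $X$ has a nonzero bounded element.*

*Proof.* Suppose that $\xi$ has none. For each nonzero $c$, choose a cover witnessing that $c$ is not bounded, and let $\mathcal D_c$ be the ideal it generates. This is a valid input for §4.1. We verify the reservation property.

Given $p$ and $\eta$, take $p':=p$ and
$$\mathcal C:=\bigcap_{c\in K_p}\mathcal D_c.$$
This is a cover, so (R1) holds.

For (R2), let $q\le p$, $a\in\mathcal C$, $c\in K_p$ and $d\in\mathcal D_c$. Then $a\vee d\in\mathcal D_c$. Since $c\in K_q$ survives $V_q$, we get $c\not\le\xi^*(V_q\vee a\vee d)$, as required.

Lemmas 4.2 and 4.5 now contradict (2). ∎

### 4.4 Approximation by ordinary points

**Proposition 4.7.** *If $X$ satisfies condition (2) of Theorem 1.1, then for every Boolean point $\xi$ there is a point $x$ with $[\![x\le\xi]\!]\ne0$.*

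*Proof.* Suppose that $[\![x\le\xi]\!]=0$ for all points $x$. For nonzero $c\in B$, put
$$\mathcal C_c:=\{a\in\mathcal O(X)\mid c\not\le\xi^*a\}.$$
This set is downward closed. It contains a neighbourhood of every point $x$, since $c\not\le[\![x\le\xi]\!]$. By (2), the locale $X$ is spatial in $\mathbf{Set}$. Hence $\mathcal C_c$ is a cover.

Run the construction of §4.1 with $\mathcal D_c=\{0\}$ for every $c$. Then $c$ survives $V$ exactly when $c\not\le\xi^*V$. We again verify the reservation property.

Let $p$ and $\eta$ be given. Proposition 4.6, applied to $\eta$, yields $p_1\le p$ such that $e(p_1)$ is bounded for $\eta$. For each $c\in K_p$, the element
$$\bar c:=c\wedge\neg\xi^*V_{p_1}$$
is nonzero, because $c\in K_{p_1}$. The set $\bigcap_{c\in K_p}\mathcal C_{\bar c}$ is a cover. By boundedness, it has a finite subset $\mathcal C$ with $e(p_1)\le\eta^*(\bigvee\mathcal C)$.

For $c\in K_p$ and $a\in\mathcal C$, the element $\bar c\wedge\neg\xi^*a$ is nonzero and disjoint from $\xi^*V_{p_1}$. There are finitely many such elements, so
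$$p':=\bigl(s_{p_1},\ b_{p_1},\ K_{p_1}\cup\{\bar c\wedge\neg\xi^*a\mid c\in K_p,\ a\in\mathcal C\}\bigr)$$
is a condition extending $p_1$. It satisfies (R1).

For (R2), let $q\le p'$, $a\in\mathcal C$ and $c\in K_p$. The element $\bar c\wedge\neg\xi^*a$ belongs to $K_q$, so it is not below $\xi^*V_q$. Therefore $c\not\le\xi^*(V_q\vee a)$.

Lemmas 4.2 and 4.5 again contradict (2). ∎

*Proof of Theorem 1.1.* The implications (5) ⇒ (1) ⇒ (2) are immediate, and (3) ⇒ (4) ⇒ (5) were proved in Section 3.

Assume (2), and let $\xi$ and $U$ be given. Clearly $[\![x\le\xi]\!]\le\xi^*U$ for every $x\in U$. Suppose that
$$b:=\xi^*U\wedge\neg\bigvee_{x\in U}[\![x\le\xi]\!]$$
is nonzero. The restriction of $\xi$ to $b$ is then a Boolean point of the open sublocale $U$. Its truth value of lying above $x$ is $0$ for every $x\in U$. But $U$ inherits (2), so this contradicts Proposition 4.7 applied to $U$. Hence (3) holds. ∎

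## 5 Important classes of locales

### 5.1 Examples

A space is *scattered* if every nonempty subspace has an isolated point.

**Proposition 5.1.** *The locale of opens of each of the following is stably spatial:*

1. *a continuous dcpo with its Scott topology;*
2. *a Noetherian space;*
3. *a scattered space.*

*Proof.* (1) A Scott open $U$ is the union of the opens $O_x=\{y\mid x\ll y\}$ for $x\in U$. Every neighbourhood of $x$ contains $O_x$, so $\xi^*O_x\le[\![x\le\xi]\!]$. Thus condition (3) of Theorem 1.1 holds.

(2) We show $U\lhd_UV$ by Noetherian induction on $V$. If $U\le V$, use (G1). Otherwise choose $x\in U\setminus V$ and use (G3), noting that every $V\vee N$ with $x\in N$ is strictly larger than $V$.

(3) Given $\xi$ and $U$, put $t:=\bigvee_{x\in U}[\![x\le\xi]\!]$. Let $V$ be the largest open subset of $U$ with $\xi^*V\le t$. If $V\ne U$, there are a point $x$ and an open $N\subseteq U$ with $N\setminus V=\{x\}$. Every open $N'\ni x$ satisfies $N\subseteq V\cup N'$. Hence
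$$\xi^*N\le\xi^*V\vee[\![x\le\xi]\!]\le t,$$
which contradicts the maximality of $V$. ∎

### 5.2 Regular and Stone locales

**Corollary 5.2.** *A regular locale is stably spatial if and only if it is the locale of opens of a scattered space. In particular, a Stone locale is stably spatial if and only if its Boolean algebra of clopens is superatomic.*

*Proof.* One direction is Proposition 5.1. Conversely, a stably spatial regular locale is the locale of opens of a Hausdorff space. Let $C$ be a nonempty closed subset. Then
$$\xi^*V:=\operatorname{int}_C\operatorname{cl}_C(V\cap C)$$
defines a Boolean point with values in the regular open algebra of $C$.

By Theorem 1.1, the open subset $G=[\![x\le\xi]\!]$ of $C$ is nonempty for some point $x$. It lies in the closure of every neighbourhood of $x$, so $G=\{x\}$. Thus every nonempty closed subset has an isolated point, and the space is scattered.

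Superatomic Boolean algebras are exactly those with scattered Stone space. ∎

### 5.3 Countably presented locales

A set $A$ of points of $U$ is *coinitial in $U$* if every point of $U$ lies above a member of $A$.

**Corollary 5.3.** *A countably presented locale is stably spatial if and only if every open has a countable coinitial set of points.*

*Proof.* A countable presentation supplies a countable base $S$ closed under finite meets, together with countably many relations $u_n\le\bigvee C_n$, where $u_n\in S$ and $C_n\subseteq S$. The points are the filters of $S$ that meet $C_n$ whenever they contain $u_n$.

(⇒) We show by induction on $a\lhd_UV$ that there is a countable set $A$ of points of $U$ such that every point of $a$ outside $V$ lies above a member of $A$.

For (G1), take $A$ empty. For (G2), countably many of the $a_i$ contain all points of $a$, and we take the union of their sets. For (G3), take $x$ together with the sets belonging to the countably many neighbourhoods $N\in S$ of $x$. This works because a point that is not above $x$ misses one of these neighbourhoods. Now apply the result to $U\lhd_U0$.

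(⇐) Let $A$ be countable and coinitial in $U$. Suppose that
$$b:=\xi^*U\wedge\neg\bigvee_{x\in U}[\![x\le\xi]\!]$$
is nonzero. By the Rasiowa–Sikorski lemma, there is an ultrafilter $F\ni b$ preserving the following countably many joins:
$$\bigvee_{c\in C_n}\xi^*c,\qquad \bigvee_{a\in S,\ a\le U}\xi^*a,\qquad \bigvee_{a\in S,\ a\ni x}\neg\xi^*a\quad(x\in A).$$
Then $\{a\in S\mid\xi^*a\in F\}$ is a point of $U$. Each join of the third kind lies above $b$, so this point is above no member of $A$. This is a contradiction. ∎

**Example 5.4.** A Polish space is stably spatial exactly when it is countable.

For an example without separation, take the locale of sequences of inhabited upper subsets of $\mathbb N$. Its points form $\mathbb N^{\mathbb N}$ with the reversed pointwise order. Any two points have a common lower bound, but diagonalization shows that no countable set is coinitial. So this locale is not stably spatial.

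For a commutative ring, spatiality of the Zariski locale is the following form of *Krull's lemma*: if every prime filter containing $f$ meets an ideal $I$, then $f\in\sqrt I$.

**Corollary 5.5.** *Krull's lemma for the constant ring $R$ holds in every Grothendieck topos whenever $R$ is Noetherian. For countable $R$, it does so if and only if every $R[1/f]$ has countably many maximal ideals.*

*Proof.* The first assertion is Proposition 5.1. For the second, every open is a countable union of basic opens $D(f)$. The minimal points of $D(f)$ are the maximal ideals of $R[1/f]$. They are coinitial, and they belong to every coinitial set. Apply Corollary 5.3. ∎

## 6 Constructive completeness

Let $\mathbb T$ be a geometric theory. For each context $\vec v$, the geometric formulas in $\vec v$, modulo provable equivalence, form the frame of a locale $L_{\vec v}$. A tuple in a model determines a point of $L_{\vec v}$, called its *type*.

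The hyperconnected–localic factorization is stable under base change [12]. The order on the opens of $(L_{\vec v})_{\mathcal E}$ therefore expresses provability from $\mathbb T$ inside $\mathcal E$.

**Definition 6.1.** The theory $\mathbb T$ is *complete in $\mathcal E$* if the following holds internally, for every context $\vec v$, formula $\varphi$ and set of formulas $\Psi$. If every tuple satisfying $\varphi$ in any model satisfies some member of $\Psi$, then $\varphi\le\bigvee\Psi$ in $(L_{\vec v})_{\mathcal E}$.

Here the quantifier over models ranges, as usual, over models in the slices of $\mathcal E$. The set $\Psi$ is an arbitrary internal set, so the definition expresses strong completeness.

**Theorem 6.2.** *A geometric theory is complete in every Grothendieck topos if and only if it is complete in $\mathbf{Set}$ and every $L_{\vec v}$ is stably spatial.*

*Proof.* Types are points, so completeness in $\mathcal E$ implies that each $L_{\vec v}$ is spatial in $\mathcal E$.

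Conversely, let $\varphi$ and $\Psi$ satisfy the hypothesis of Definition 6.1, and put $W:=\bigvee\Psi$. Working locally, we may assume that $\varphi$ is constant.

Let $x$ be an ordinary point of $\varphi$, and let $\chi$ be the join of all opens not containing $x$. Then $x\notin\chi$, so $\varphi\not\le\chi$. Completeness in $\mathbf{Set}$ gives a model $M$ and a tuple whose type $y$ lies in $\varphi$ but not in $\chi$. The latter means that $y\le x$.

The constant model on $M$ shows that $y\in W$, and hence $x\in W$. So $W$ contains every constant point of $\varphi$. Condition (5) of Theorem 1.1 gives $\varphi\le W$. ∎

We regard a classical first-order theory as a coherent theory through its Morleyization. Its models in a topos are then those in which every first-order formula is decidable.

**Corollary 6.3.** *A first-order theory $T$ is complete in every Grothendieck topos if and only if all its type spaces $S_n(T)$ are scattered. For countable $T$, this holds if and only if $T$ has countably many types over the empty set.*

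*Proof.* The locales $L_{\vec v}$ are the Stone spaces of types, and completeness in $\mathbf{Set}$ is Gödel's theorem. Apply Theorem 6.2 and Corollary 5.2. A second-countable Stone space is scattered exactly when it is countable. ∎

For example, this form of the completeness theorem holds in every Grothendieck topos for algebraically closed fields and for dense linear orders. It can fail for real closed fields and for Peano arithmetic, even in the presence of dependent choice.

## 7 Applications to univalent foundations

### 7.1 Unprovability

We assume here enough inaccessible cardinals to interpret the universes. Shulman [18, §11] shows that every Grothendieck $\infty$-topos interprets type theory with univalent universes and propositional resizing.

**Corollary 7.1.** *Let $X$ have a primitive recursive presentation. If $X$ is not stably spatial, then its spatiality is unprovable in univalent foundations, even with the resizing axioms and dependent choice for sets.*

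*Proof.* By Theorem 1.1, the locale $X$ is not spatial in some topos $\mathrm{Sh}(Z)$ satisfying dependent choice. Interpret type theory in the $\infty$-topos of sheaves on $Z$, with the first universe large enough to contain the subobject classifier. Its sets form $\mathrm{Sh}(Z)$, and the presentation is interpreted as a presentation of $X_{\mathrm{Sh}(Z)}$. ∎

In the other direction, the induction in Lemma 3.2 uses no excluded middle, choice or resizing. A winning strategy whose well-foundedness is established in predicative type theory therefore gives a predicative proof of spatiality.

### 7.2 The patch locale and the Lawson topology

Let $D$ be a classical Scott domain. In a topos $\mathcal E$, let $D_{\mathcal E}$ be the ideal completion of the constant poset of finite elements of $D$. This is a Scott domain in the sense of [20, Ch. 6].

Tosun proves that the points of $\mathrm{Patch}(\mathrm{Scott}(D_{\mathcal E}))$ are the *sharp* elements. These are the $x$ for which $c\sqsubseteq x$ is decidable for every finite $c$. He conjectures that a Lawson topology on these elements recovers the classical comparison with the patch [20, §7.3.2].

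His base for the patch shows that the induced topology on its points is generated by the sets
$$\{x\mid c\sqsubseteq x\}\quad\text{and}\quad\{x\mid c\not\sqsubseteq x\},\qquad c\text{ finite}.$$
We take this as the Lawson topology on the sharp elements. The comparison then holds at the level of spaces of points. At the level of locales, we have the following answer.

**Corollary 7.2.** *The canonical map from the Lawson space of sharp elements of $D_{\mathcal E}$ to $\mathrm{Patch}(\mathrm{Scott}(D_{\mathcal E}))$ is an isomorphism of locales in every Grothendieck topos if and only if the Lawson topology of $D$ is scattered. For countably based $D$, this holds if and only if $D$ is countable.*

*Proof.* The map is an isomorphism exactly when the patch is spatial.

The compact opens of $\mathrm{Scott}(D_{\mathcal E})$ are the finite unions of principal filters on finite elements [20, Ch. 6]. They form the constant lattice on the classical lattice of compact opens. By Stone duality and the universal property of the patch [20, Chs. 4–5], the patch is the Stone locale of the free Boolean extension of this lattice.

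That extension is a finitary algebraic construction, so it commutes with forming constant sheaves. Classically, its Stone space is $D$ with the Lawson topology [8]. The patch in $\mathcal E$ is therefore the interpretation of this Stone space, and Corollary 5.2 applies. ∎

When the Lawson topology of $D$ is not scattered, no other choice of topology can repair the comparison, because the patch need not be spatial at all.

## 8 Conclusion

### 8.1 Summary

Points suffice for a locale in all Grothendieck toposes exactly when its ordinary points approximate its points in forcing extensions. In that case an inductive argument proves spatiality using ordinary points alone. Otherwise spatiality fails in a localic topos with dependent choice.

### 8.2 Related work

**Constructive spatiality.** The closest earlier work is that of Fourman and Grayson [4], who relate the spatiality of particular formal spaces to intuitionistic principles, and of Fourman and Hyland [5], who give sheaf countermodels. Gambino and Schuster [7] study spatiality for formal topologies, in general and in examples. The positive examples in Proposition 5.1 are of a familiar kind. Our contribution is the converse for arbitrary locales. Henry [10, 2.3.17] proves a complementary result, that every overt locale becomes weakly spatial after a suitable base change.

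**Classical spatiality.** Countably presented locales are classically spatial [4, 9, 21], and the Rasiowa–Sikorski argument in Corollary 5.3 belongs to that tradition. Scatteredness conditions also govern the spatiality of all sublocales [15]. Games have been used to study the spatiality of localic products [17].

**Ideas used in the proof.** The point-open game is due to Galvin [6] and Telgársky [19], and Definition 3.1 is a well-founded localic variant. Lemma 3.3 is a standard style of forcing completeness argument. The diagonalization adapts Kleene's tree [13]. Our division into a boundedness step and a finite-cover step was suggested by Pawlikowski's analysis of the Rothberger game through the Menger game [16].

**Completeness.** The nonconstructive content of completeness theorems has been studied since Gödel and Kreisel [14]; see [2, 3] for recent accounts and [1] for toposes with enough points. Theorem 6.2 fixes the theory and asks whether completeness holds for that theory over every base topos.

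### 8.3 Future work

We classify locales given over a classical base. It remains open whether an analogous theorem holds over an arbitrary base topos, which would classify the maps of locales that are spatial after every pullback. We also do not know whether the class changes if the toposes are required to satisfy Markov's principle.
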